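\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}

\title[Five-term polynomials and a Lebesgue component]{A Lebesgue component of multiplicity one from five-term polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of el Abdalaoui and Nadkarni that the spectrum of a conservative ergodic non-singular map can have a Lebesgue component of multiplicity one. The example is an explicit two-point extension of the odometer in base five.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove, by elementary means, that there is a conservative ergodic non-singular transformation whose unitary operator has a Lebesgue component of multiplicity one. The theorem is due to el Abdalaoui and Nadkarni \cite{AN}. Before them, Guenais \cite{G} and Downarowicz and Lacroix \cite{DL} had tied the measure preserving question to flat polynomials with coefficients $\pm1$. The insight of \cite{AN} is that non-singular maps allow coefficients of unequal size. One uses their squares to weight an odometer and their signs to define a two-point extension. The operator of the extension splits into two parts, and flatness makes one of them Lebesgue. We keep this plan.

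The hard step in \cite{AN} is to show that the other part is singular. It takes a purity law, derived from the eigenvalue group of the odometer and an irreducibility argument, a theorem on almost everywhere convergence of generalized Riesz products (see \cite{AN2}), and an estimate for blocks of such products. We remove all three by choosing flat polynomials which become \emph{positive functions} when the signs of their coefficients are erased. Singularity then follows from the identity \eqref{key} and one use of the Cauchy--Schwarz inequality. This choice and this identity are the contribution of the note. Our polynomials have five terms each, no subsequence is extracted, and the cocycle is given by a formula instead of an induction. Beyond basic measure theory we use only the spectral theorem and Kolmogorov's zero-one law.

\section{Huffman Sequences and Ultraflat Polynomials with Five Terms}

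Write $z=e^{i\theta}$ for a point of the unit circle $S^1$, and $dz$ for Lebesgue measure of total mass one. Let $D=\{-2,-1,0,1,2\}$. For $k\ge0$ put $t=t_k=\sqrt{k+3}$, and define a unit vector $a_k$, indexed by $D$, by
\[
\big(a_k(-2),\dots,a_k(2)\big)=\frac1{N_k}\,(1,\,-2t,\,2t^2,\,2t,\,1),
\qquad N_k=\sqrt{4t^4+8t^2+2}.
\]
This is a known example of a Huffman sequence, that is, one whose autocorrelation vanishes at all non-zero shifts but the extreme ones \cite{H}; see also \cite{PPS}. Put
\[
p_k(z)=\sum_{d\in D}a_k(d)z^d,\qquad q_k(z)=\sum_{d\in D}|a_k(d)|z^d .
\]
Since $16\sin^2\theta=8-8\cos2\theta$, we have
\begin{align}
N_k^2\,|p_k(z)|^2&=(2t^2+2\cos2\theta)^2+16t^2\sin^2\theta=N_k^2+2\cos4\theta,\label{flat}\\
N_k\,q_k(z)&=2t^2+4t\cos\theta+2\cos2\theta=(t+2\cos\theta)^2+t^2-2>0.\label{pos}
\end{align}

Let $J_n=\{j\in\mathbb Z:|j|<5^n/2\}$. Each $j\in J_n$ has exactly one expansion $j=\sum_{k<n}j_k5^k$ with digits $j_k\in D$. So, with $A_n(j)=\prod_{k<n}a_k(j_k)$,
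\begin{align*}
P_n(z)&:=\prod_{k<n}p_k\big(z^{5^k}\big)=\sum_{j\in J_n}A_n(j)z^j,\\
Q_n(z)&:=\prod_{k<n}q_k\big(z^{5^k}\big)=\sum_{j\in J_n}|A_n(j)|z^j .
\end{align*}

We need three facts about these products. First, $Q_n>0$ on $S^1$, by \eqref{pos}. Second, the numbers $2/N_k^2$ are less than $1$ and summable. Hence, by \eqref{flat}, $P_n$ has no zero on $S^1$, and $|P_n|^2$ converges uniformly to the strictly positive continuous function
\begin{equation}\label{g}
g(z)=\prod_{k\ge0}\Big(1+\frac{2\cos(4\cdot5^k\theta)}{N_k^2}\Big).
\end{equation}
Third, the constant term $\beta_n=A_n(0)>0$ is the largest of the numbers $|A_n(j)|$, and it tends to zero. Indeed $a_k(0)^2\le t_k^2/(t_k^2+2)$, so
\begin{equation}\label{beta}
\beta_n^2\le\prod_{k<n}\frac{k+3}{k+5}=\frac{12}{(n+3)(n+4)}.
\end{equation}

\section{The Operators $U_T$, $V_\phi$ and $U_\tau$}

Let $T$ be an invertible non-singular map of a probability space $(\Omega,\nu)$, and let $\phi:\Omega\to\{-1,1\}$ be measurable. They give two unitary operators on $L^2(\nu)$,
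\[
U_Tf=\Big(\frac{d\nu\circ T}{d\nu}\Big)^{1/2}f\circ T,\qquad V_\phi f=\phi\cdot U_Tf .
\]
They also give the map $\tau(x,y)=(Tx,\phi(x)y)$ of $\Omega\times\{-1,1\}$. This space carries the product $\mu$ of $\nu$ with the uniform probability on $\{-1,1\}$.

\begin{theorem}
There are a non-singular odometer $T$ on a non-atomic standard probability space $(\Omega,\nu)$ and a measurable $\phi:\Omega\to\{-1,1\}$ such that:
\begin{enumerate}[(a)]
\item $V_\phi$ has simple spectrum of type $g\,dz$, which is equivalent to $dz$;
\item $U_T$ has simple singular spectrum and no eigenvalues;
\item $\tau$ is non-singular, ergodic and conservative, and $U_\tau\cong U_T\oplus V_\phi$.
\end{enumerate}
Thus the spectrum of $U_\tau$ is simple and continuous, and it has a Lebesgue component of multiplicity one.
\end{theorem}

Up to null sets such a space is the unit interval with Lebesgue measure, which is the setting of \cite{AN}.

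\section{The Polynomials $P_n$, $Q_n$ and the Odometer in Base Five}

Let $\Omega$ be the set of sequences $x=(x_0,x_1,\dots)$ with $x_k\in D$. Let $\nu$ be the product measure under which $x_k=d$ has probability $a_k(d)^2$. For $j\in J_n$ let $\Omega_{j,n}$ be the cylinder of sequences beginning with $j_0,\dots,j_{n-1}$. Then $\nu(\Omega_{j,n})=A_n(j)^2\le\beta_n^2$, so $\nu$ has no atoms.

Let $T$ be subtraction of $1$ from the $5$-adic integer $\sum x_k5^k$. It is a bijection which sends the constant sequence $-2$ to the constant sequence $2$. For any other $x$, let $m$ be the first index with $x_m\ne-2$. Then
\[
Tx=(2,\dots,2,\,x_m-1,\,x_{m+1},\,x_{m+2},\dots),
\]
and we define
\[
w(x)=\frac{a_m(x_m-1)}{a_m(x_m)},\qquad \phi(x)=\operatorname{sign}w(x).
\]

Suppose that $j-1$ and $j$ lie in $J_n$. Then $T$ maps $\Omega_{j,n}$ onto $\Omega_{j-1,n}$ and does not change the digits $x_k$ with $k\ge n$. Since $a_k(-2)=a_k(2)$,
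\begin{equation}\label{w}
w=\frac{A_n(j-1)}{A_n(j)}\quad\text{on }\Omega_{j,n},
\end{equation}
so $T$ multiplies the measure of each subset of $\Omega_{j,n}$ by the constant $w^2$. As $n$ and $j$ vary, these cylinders cover all of $\Omega$ but one point, and so do their images. Hence $T$ is non-singular and $d\nu\circ T/d\nu=w^2$. Abbreviating $U=U_T$ and $V=V_\phi$, we get
\[
Uf=|w|\cdot f\circ T,\qquad Vf=w\cdot f\circ T .
\]

Two sequences which differ in finitely many digits lie on the same $T$-orbit. So every $T$-invariant Borel set is a tail event, and $T$ is ergodic by the zero-one law.

\section{$V_\phi$ and $U_T$, Nature of their Spectra}

Put $f_n=\beta_n^{-1}1_{\Omega_{0,n}}$. By \eqref{w}, $V$ carries the unit vector $1_{\Omega_{j-1,n}}/A_n(j-1)$ to $1_{\Omega_{j,n}}/A_n(j)$ whenever $j-1,j\in J_n$, and $U$ does the same for their absolute values. Therefore
\begin{equation}\label{tower}
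1_{\Omega_{j,n}}=A_n(j)\,V^jf_n=|A_n(j)|\,U^jf_n,\qquad j\in J_n .
\end{equation}
In particular $(V^jf_n)_{j\in J_n}$ and $(U^jf_n)_{j\in J_n}$ are orthonormal families. Summing \eqref{tower} over $j$ gives $1=P_n(V)f_n=Q_n(U)f_n$, the usual rank one identity (compare \cite{CN,AN}). As $P_n$ and $Q_n$ have no zeros on $S^1$, we can invert it:
\begin{equation}\label{inv}
f_n=(1/P_n)(V)\,1=(1/Q_n)(U)\,1 .
\end{equation}
For either operator, the cyclic subspace of the constant function $1$ thus contains every $f_n$, and by \eqref{tower} it contains the indicator of every cylinder. So $1$ is a cyclic vector for both $V$ and $U$. Both have simple spectrum, and their maximal spectral types are given by the spectral measures $\sigma_V$ and $\sigma_U$ of the vector $1$.

\begin{proof}[Proof of (a)]
Fix $j\in\mathbb Z$. For all large $n$ we have $j\in J_n$, and \eqref{inv} gives
\[
\int_{S^1}\frac{z^j}{|P_n|^2}\,d\sigma_V=\langle V^jf_n,f_n\rangle=\delta_{j,0}.
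\]
Since $|P_n|^{-2}\to1/g$ uniformly, the measure $g^{-1}d\sigma_V$ has the same Fourier coefficients as $dz$. Hence $d\sigma_V=g\,dz$.
\end{proof}

\begin{proof}[Proof of (b)]
The constant term of $Q_n$ is $\beta_n$, and $\nu(\Omega_{0,n})=\beta_n^2$. So \eqref{inv} gives
\begin{equation}\label{key}
\int_{S^1}Q_n\,dz=\beta_n=\langle f_n,1\rangle=\int_{S^1}\frac{d\sigma_U}{Q_n}.
\end{equation}
Let $\rho\,dz$ be the absolutely continuous part of $\sigma_U$. Because $Q_n$ is positive,
\[
\int_{S^1}\sqrt\rho\,dz\le\Big(\int_{S^1}Q_n\,dz\Big)^{1/2}\Big(\int_{S^1}\frac{\rho}{Q_n}\,dz\Big)^{1/2}\le\beta_n .
\]
By \eqref{beta}, $\rho=0$ almost everywhere, that is, $\sigma_U$ is singular.

Suppose that $h$ is a unit eigenvector of $U$. The $5^n$ numbers $|\langle U^jf_n,h\rangle|$, $j\in J_n$, are equal, so by Bessel's inequality each is at most $5^{-n/2}$. Hence
\[
|\langle1,h\rangle|=|\langle Q_n(U)f_n,h\rangle|\le 5^{-n/2}\prod_{k<n}q_k(1),
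\]
which tends to $0$ because $q_k(1)\to1$. But an eigenvector cannot be orthogonal to a cyclic vector.
\end{proof}

\begin{proof}[Proof of (c)]
The map $\tau$ preserves the measure on the two-point fibres, so it is non-singular with derivative $w(x)^2$. Every $F\in L^2(\mu)$ is uniquely an orthogonal sum $F(x,y)=u(x)+y\,v(x)$ with $u,v\in L^2(\nu)$, and
\[
U_\tau F=Uu+y\,Vv .
\]
Thus $U_\tau\cong U\oplus V$.

If $F\circ\tau=F$, then $u\circ T=u$ and $\phi\cdot v\circ T=v$. Since $T$ is ergodic, $u$ and $|v|$ are constant. Moreover $V(vf)=v\,Uf$ for all $f\in L^2(\nu)$. If $v\ne0$, multiplication by $v/|v|$ is therefore a unitary equivalence between $U$ and $V$, which (a) and (b) forbid. So $F$ is constant, and $\tau$ is ergodic.

Finally, $\mu$ has no atoms, so a wandering set of positive measure would split into two sets of positive measure. Their orbits would be disjoint invariant sets, contrary to ergodicity. Hence $\tau$ is conservative.
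\end{proof}

The last assertion of the theorem follows, because the two summands of $U_\tau$ have simple, continuous and mutually singular spectra, one of which is Lebesgue.

\medskip
\noindent{\bf Remarks}
\begin{enumerate}[1)]
\item The choice of $t_k$ exploits a difference of scales. The mass of $a_k^2$ away from the digit $0$ is of order $t_k^{-2}$, while $|p_k|^2-1$ is of order $t_k^{-4}$. The proof works for any $t_k>\sqrt2$ with
\[
\sum_k t_k^{-2}=\infty,\qquad \sum_k t_k^{-4}<\infty .
\]
Divergence of the first series gives $\beta_n\to0$, which makes $\nu$ non-atomic and $\sigma_U$ singular. Convergence of the second makes $\sigma_V$ equivalent to $dz$.

\item The integral $\int\sqrt\rho\,dz$ is the Hellinger affinity of $\sigma_U$ and $dz$. Its use as a test for singularity goes back to Kakutani \cite{K}. For generalized Riesz products the corresponding criterion is the decay of the $L^1$ norms of the partial products; see Bourgain \cite{B} and \cite{AN2}. Here positivity makes that norm equal to a constant term, and \eqref{key} replaces the general criterion.

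\item The map $\tau$ preserves no probability measure absolutely continuous with respect to $\mu$, since the square root of its density would be fixed by $U_\tau$. So, like the example of \cite{AN}, it does not answer the questions of Banach and Rokhlin on measure preserving maps. For such maps, a Lebesgue component of multiplicity two was found by Mathew and Nadkarni \cite{MN}.

\item Two recent preprints announce a volume preserving diffeomorphism with simple Lebesgue spectrum \cite{O1} and ultraflat polynomials with coefficients $\pm1$ \cite{O2}. The first, or the second combined with \cite{G}, would also give a Lebesgue component of multiplicity one, by way of a much harder problem. Simple Lebesgue spectrum in infinite measure is claimed in \cite{A}. We could not verify that argument: it takes an auxiliary polynomial to agree with $|P|^2-1$ at certain roots of unity, where only its real part appears to do so. None of these preprints is used above.
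\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A} e.~H. el Abdalaoui, \emph{$L^1$-flat polynomials and simple Lebesgue spectrum for conservative maps exist: a simple proof}, preprint, arXiv:2210.15480.

\bibitem{AN} e.~H. el Abdalaoui and M.~G. Nadkarni, \emph{A non-singular transformation whose spectrum has Lebesgue component of multiplicity one}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1402.1312.

\bibitem{AN2} e.~H. el Abdalaoui and M.~G. Nadkarni, \emph{Calculus of generalized Riesz products}, Contemp. Math. \textbf{631} (2015); arXiv:1307.6513.

\bibitem{B} J. Bourgain, \emph{On the spectral type of Ornstein's class one transformations}, Israel J. Math. \textbf{84} (1993), 53--63.

\bibitem{CN} J.~R. Choksi and M.~G. Nadkarni, \emph{The maximal spectral type of a rank one transformation}, Canad. Math. Bull. \textbf{37} (1994), 29--36.

\bibitem{DL} T. Downarowicz and Y. Lacroix, \emph{Merit factors and Morse sequences}, Theoret. Comput. Sci. \textbf{209} (1998), 377--387.

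\bibitem{G} M. Guenais, \emph{Morse cocycles and simple Lebesgue spectrum}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 437--446.

\bibitem{H} D.~A. Huffman, \emph{The generation of impulse-equivalent pulse trains}, IRE Trans. Inform. Theory \textbf{8} (1962), S10--S16.

\bibitem{K} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. \textbf{49} (1948), 214--224.

\bibitem{MN} J. Mathew and M.~G. Nadkarni, \emph{A measure preserving transformation whose spectrum has Lebesgue component of multiplicity two}, Bull. London Math. Soc. \textbf{16} (1984), 402--406.

\bibitem{O1} OpenAI, \emph{A smooth three-torus diffeomorphism with simple Lebesgue spectrum}, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Ultraflat real Littlewood polynomials}, preprint, October 2026, github.com/openai/math.

\bibitem{PPS} T.~C. Petersen, D.~M. Paganin and I.~D. Svalbe, \emph{Extending the known families of scalable Huffman sequences}, preprint, arXiv:2106.02269.

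\end{thebibliography}

\end{document}
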